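\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\VC}{\mathrm{VC}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}

\title{The size of the jump to the fastest speed of a hereditary $\calL$-property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\calL$ be a finite relational language of maximum arity $r\geq 2$. Terry proved that the speed $|\calH_n|$ of a hereditary $\calL$-property is either $2^{\Theta(n^r)}$ or at most $2^{n^{r-\epsilon}}$, for some $\epsilon>0$ depending on $\calH$. We show that a single value of the speed controls $\epsilon$. For $K\geq 1$ and $\eta>0$, if $|\calH_m|\leq m^{Km}$ for one sufficiently large $m$, then $|\calH_n|\leq 2^{n^{r-1/K+\eta}}$ for all large $n$. For $r=2$ the exponent is best possible, so this determines how far the speed of a hereditary graph property can oscillate above $n^{Kn}$. For $r\geq 3$ we obtain a better exponent when $K$ is small, which is exact at $K=1$ and correct to first order as $K\to1$. Under the hypothesis that $\calH_m$ has VC-dimension at most $Km$, we find the optimal exponent for every $r$.
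\end{abstract}

\section{Introduction}

Let $\calL$ be a finite relational language. A class $\calH$ of finite $\calL$-structures is a \emph{hereditary $\calL$-property} if it is closed under isomorphism and substructures. Its \emph{speed} is $n\mapsto|\calH_n|$, where $\calH_n$ consists of the members with universe $[n]=\{1,\ldots,n\}$. Speeds fall into a few ranges separated by jumps, and some of the jumps correspond to model theoretic dividing lines. We are concerned with the last jump. It was found for graphs in \cite{ABBM} and in general by Terry.

\begin{theorem}[Terry \cite{T}]\label{terry}
If $\calL$ has maximum arity $r$ and $\calH$ is a hereditary $\calL$-property, then either
\begin{enumerate}[(a)]
\item every quantifier-free formula has finite $\VC^*_{r-1}$-dimension in $\calH$, and for some $\epsilon>0$ we have $|\calH_n|\leq 2^{n^{r-\epsilon}}$ for all large $n$, or
\item some quantifier-free formula has infinite $\VC^*_{r-1}$-dimension in $\calH$, and $|\calH_n|=2^{Cn^r+o(n^r)}$ for some $C>0$.
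\end{enumerate}
\end{theorem}

Within case (a), speeds can oscillate widely. To measure this, put
\[
\kappa(\calH)=\liminf_{n\to\infty}\frac{\log|\calH_n|}{n\log n},\qquad
\gamma(\calH)=\inf\{x\geq0:|\calH_n|\leq 2^{n^x}\text{ for all large }n\}.
\]
Thus $r-\gamma(\calH)$ is the supremum of the admissible values of $\epsilon$. For $K\geq1$, let $\Gamma_r(K)$ be the supremum of $\gamma(\calH)$ over all hereditary properties with $\kappa(\calH)\leq K$ in languages of maximum arity $r$. Extending a construction of Balogh, Bollob\'as and Weinreich \cite{BBW}, Laskowski and Terry \cite{LT} showed the following. For $r\geq2$, $c\geq 1/(r-1)$ and $\epsilon>1/c$, some hereditary property of $r$-uniform hypergraphs has speed $n^{(r-1)cn(1-o(1))}$ infinitely often and speed at least $2^{n^{r-\epsilon}}$ infinitely often. Hence
\begin{equation}\label{lower}
\Gamma_r(K)\geq r-\frac{r-1}{K}.
\end{equation}
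In the other direction, Theorem \ref{terry} gives only $\Gamma_r(K)\leq r$, because its $\epsilon$ depends on $\calH$.

\begin{question}\label{q}
Is $\Gamma_r(K)<r$? Does equality hold in (\ref{lower})?
\end{question}

For graphs, a positive answer to the first part was conjectured in \cite{BBW}, where the value $2-1/K$ is also suggested. (We cite this conjecture from memory, and know of no earlier proof.) We answer the first part for every $r$, and the second for $r=2$. Define
\[
\beta_1(K)=1,\qquad \beta_{s}(K)=1+\min\{1,(s-1)(1-1/K)\}\,\beta_{s-1}(K)\quad(s\geq2).
\]
Then $\beta_s(K)$ is continuous in $K$ and nondecreasing in $s$. Also $\beta_2(K)=2-1/K$, and $\beta_r(K)\leq r-1/K$ for $r\geq2$. Identifying a structure with the set of statements $R(\bar a)$, $R\in\calL$, that it satisfies makes $\calH_m$ a set system. We write $\VC(\calH_m)$ for its VC-dimension.

\begin{theorem}\label{main}
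For all $r\geq2$, $K\geq1$ and $\eta>0$ there is $m_0$ such that the following hold for every language $\calL$ of maximum arity $r$ and every hereditary $\calL$-property $\calH$.
\begin{enumerate}[(a)]
\item If $|\calH_m|\leq m^{Km}$ for some $m\geq m_0$, then $|\calH_n|\leq 2^{n^{\beta_r(K)+\eta}}$ for all large $n$.
\item If $\VC(\calH_m)\leq Km$ for some $m\geq m_0$, then $|\calH_n|\leq 2^{n^{r-1/K+\eta}}$ for all large $n$.
\end{enumerate}
\end{theorem}

Part (a) is the main result. The exponent in (b) is optimal for all $r$ and $K$ (Example \ref{ex}). Combining (a) with (\ref{lower}) and the continuity of $\beta_r$ gives the following.

\begin{corollary}\label{cor}
For $r\geq 2$ and $K\geq1$, we have $r-(r-1)/K\leq\Gamma_r(K)\leq\beta_r(K)\leq r-1/K$. In particular:
\begin{enumerate}[(i)]
\item $\Gamma_2(K)=2-1/K$ for every $K\geq1$.
\item For every $r$, $\Gamma_r(1)=1$, and $\Gamma_r(K)=1+(r-1)(K-1)+O_r((K-1)^2)$ as $K\to1$.
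\end{enumerate}
\end{corollary}

For instance, if a hereditary graph property has speed at least $2^{n^{2-\epsilon}}$ infinitely often, where $0<\epsilon<1$, then its speed is at least $n^{(1/\epsilon-o(1))n}$ for \emph{all} $n$, and $1/\epsilon$ cannot be increased. In any arity, a speed which is at most $n^{(1+o(1))n}$ infinitely often is at most $2^{n^{1+o(1)}}$ for all $n$.

For the properties not covered by Theorem \ref{main} we record a much easier bound, which is essentially the argument of \cite{CPT,T} with the constants retained.

\begin{proposition}\label{easy}
Let $\calH$ be a hereditary property in a language of maximum arity $r\geq2$. If $|\calH_{rd}|<2^{d^r}$ for some $d\geq1$, then $\log|\calH_n|=O(n^{r-d^{1-r}}\log n)$.
\end{proposition}

Such a $d$ exists throughout case (a) of Theorem \ref{terry}, and in case (b) it follows that $C\geq r^{-r}$. This value is attained by the $r$-partite $r$-uniform hypergraphs.

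For $r\geq3$ and $K>1$, Corollary \ref{cor} determines $r-\Gamma_r(K)$ only up to a factor of at most $r-1$. We have not been able to close this gap.

\begin{problem}
Determine $\Gamma_r(K)$ for $r\geq3$ and $K>1$.
\end{problem}

The nearest recent work concerns neighbourhood complexity of graphs. Sylvester, Zamaraev and Zhukovskii \cite{SZZ} bound it for classes of speed at most $(n!)^{1+\epsilon}$, assuming this bound for all $n$. Dreier, M\"ahlmann, McCarty, Pilipczuk and Toru\'nczyk \cite{DMMPT} show that it is almost linear in monadically dependent classes, a result closely related to the case $K=1$ for graphs.

Our proof replaces the Sauer--Shelah Lemma by the order shattering of Anstee, R\'onyai and Sali \cite{ARS}. Inside a large order-shattered set we find many copies of a rooted tree. The trees are the balanced trees of Bukh and Conlon \cite{BC}, which Janzer, Sudakov and Tomon \cite{JST} used to find small dense subgraphs, and the way we embed them owes something to the methods for subdivisions in \cite{CJL}. The main difficulty is that we control only the tuples in these trees, while all other tuples may respond arbitrarily to our choices. We show that the choices can still be made so that the trees are recognisable in the resulting structure. Different arrangements of the trees then give different members of $\calH_m$.

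Section \ref{prelim} contains background and definitions. Section \ref{tech} contains the technical lemmas. In Section \ref{proofs} we prove Theorem \ref{main} and Proposition \ref{easy}, and give Example \ref{ex}.

\section{Preliminaries}\label{prelim}

Logarithms are to base $2$. From now on $\calL$ has maximum arity $r\geq2$ and $\calH$ is a hereditary $\calL$-property. An \emph{$s$-partite $s$-graph} is a set $G\subseteq V_1\times\cdots\times V_s$, where the $V_i$ are disjoint.

\subsection{Order shattering}

\begin{definition}
Let $\Omega$ be a finite linearly ordered set. A family $\calF\subseteq\{0,1\}^\Omega$ \emph{order-shatters} $G\subseteq\Omega$ if there are $X_\xi\in\calF$, for $\xi\in\{0,1\}^G$, such that $X_\xi$ extends $\xi$ and, for each $w\in\Omega$, the value $X_\xi(w)$ depends only on the values of $\xi$ at elements $\leq w$.
\end{definition}

This notion is preserved by shrinking $G$, and by restricting $\calF$ to a subset of $\Omega$ containing $G$. By \cite{ARS}, \emph{$\calF$ order-shatters at least $|\calF|$ sets}. To see this, let $w$ be the last element of $\Omega$. Let $\calF'$ be the restriction of $\calF$ to $\Omega\setminus\{w\}$, and let $\calF''$ consist of the members of $\calF'$ with two extensions in $\calF$. If $\calF'$ order-shatters $G$ then so does $\calF$. If $\calF''$ order-shatters $G$ then $\calF$ order-shatters $G\cup\{w\}$. Since $|\calF|=|\calF'|+|\calF''|$, the claim follows by induction.

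Let $V_1,\ldots,V_s\subseteq[n]$ be disjoint, and order their product lexicographically. We call $G\subseteq V_1\times\cdots\times V_s$ \emph{free} if, for some atomic formula $\varphi(x_1,\ldots,x_s)$, it is order-shattered by the family of truth functions of $\varphi$ on this product in the members of $\calH_n$.

\begin{lemma}\label{free}
There is $\delta=\delta(\calL)>0$ such that if $n\geq2$ and $\calH_n\neq\emptyset$, then for some $s\leq r$ there is a free $s$-partite $s$-graph in $[n]$ with at least $\delta\log|\calH_n|/\log n$ edges.
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of statements $R(\bar a)$ over $[n]$, ordered first by $R$ and then lexicographically by $\bar a$. At most $(|\Omega|+1)^x$ subsets of $\Omega$ have size at most $x$. So $\calH_n$ order-shatters a set of size at least $\log|\calH_n|/\log(|\Omega|+1)$. A constant fraction of its members have the same $R$ and the same equalities among the entries of $\bar a$. Deleting repeated entries preserves their order and turns them into injective $s$-tuples. A random partition of $[n]$ into $V_1,\ldots,V_s$ retains an $s^{-s}$ fraction of these in expectation.
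\end{proof}

\subsection{Ramsey and extremal results}

\begin{fact}[Product Ramsey theorem \cite{GRS}]\label{ramsey}
For all $d,t,x,c$ there is $y$ such that if $|Y_1|,\ldots,|Y_d|\geq y$ and $\prod_i\binom{Y_i}{t}$ is coloured with $c$ colours, then $\prod_i\binom{Y_i'}{t}$ is monochromatic for some $x$-element sets $Y_i'\subseteq Y_i$.
\end{fact}

\begin{fact}[Erd\H{o}s \cite{E}]\label{box}
For fixed $s,d$, an $s$-partite $s$-graph on at most $n$ vertices containing no product of $s$ sets of size $d$ has $O(n^{s-d^{1-s}})$ edges.
\end{fact}

\begin{fact}[Erd\H{o}s--Simonovits \cite{ES}]\label{reg}
For $0<\mu<1$ there are $D,\delta>0$ such that, for large $n$, every graph with $n$ vertices and at least $n^{1+\mu}$ edges has a subgraph with $n_1\geq n^\delta$ vertices and at least $\frac25n_1^{1+\mu}$ edges, whose maximum degree is at most $D$ times its minimum degree.
\end{fact}

\begin{fact}[$\Delta$-systems]\label{delta}
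Every sufficiently large family of functions on a fixed finite set has $M$ members which agree on some set $Z$, and under which the complement of $Z$ has pairwise disjoint images.
\end{fact}

For Fact \ref{delta}, colour each pair of functions by the equalities between their values and apply Ramsey's theorem.

\subsection{Patterns and arrays}

\begin{definition}
An \emph{$s$-pattern} $T$ is a finite $s$-partite $s$-graph with edge set $E$, together with an integer $b\geq1$. Its vertices are called \emph{slots}, and each slot is declared \emph{private}, \emph{constant}, or \emph{$i$-shared} for one $i\in[b]$. We require that
\begin{itemize}
\item every edge contains a private slot;
\item the graph joining two private slots when they lie in a common edge is connected;
\item for each $i\in[b]$, some edge contains an $i$-shared slot.
\end{itemize}
We write $a$ for the number of private slots, and put $\rho(T)=(a+b-1)/a$.
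\end{definition}

\begin{definition}
An \emph{$N$-array} of $T$ in an $s$-partite $s$-graph $G$ consists of vertices $v_k(\alpha,j)$, for slots $k$, \emph{sites} $\alpha=(\alpha_0,\ldots,\alpha_b)\in[N]^{b+1}$ and \emph{candidates} $j\in[N]$, such that:
\begin{enumerate}[(i)]
\item the tuples $v_e(\alpha,j)=(v_k(\alpha,j))_{k\in e}$, for $e\in E$ and all $\alpha,j$, are distinct edges of $G$;
\item $v_k$ is constant if $k$ is constant, and is an injective function of $\alpha_i$ alone if $k$ is $i$-shared;
\item the vertices $v_k(\alpha,j)$ with $k$ private are distinct from each other and from all values of the other slots.
\end{enumerate}
\end{definition}

We will show that a large free array of $T$ forces a speed of at least about $m^{\rho(T)m}$.

\section{Technical Lemmas}\label{tech}

\subsection{Finding arrays}

\begin{lemma}\label{array}
For $s\geq1$, $K\geq1$ and $\eta>0$ there is a finite set $\calT$ of $s$-patterns, each with $\rho(T)>K$, such that the following holds for every $N$ and all large $n$. Every $s$-partite $s$-graph $G$ with at most $n$ vertices and at least $n^{\beta_s(K)+\eta}$ edges contains an $N$-array of a member of $\calT$.
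\end{lemma}
\begin{proof}
We use induction on $s$. The case $s=1$ is vacuous. For $s\geq2$ put $\lambda=\min\{1,(s-1)(1-1/K)\}$ and $\beta=\beta_{s-1}(K)$, so that $\beta_s(K)=1+\lambda\beta$. Choose $\theta>0$ with $(\lambda+\theta)(\beta+\theta)\leq\lambda\beta+\eta$, and with $\lambda+\theta<1$ if $\lambda<1$. Let $\partial G$ be the graph of pairs contained in an edge of $G$.

Suppose first that the vertices can be ordered so that each has at most $n'=\lfloor n^{\lambda+\theta}\rfloor$ later neighbours in $\partial G$. Some vertex $v$ is the earliest vertex of at least $n^{\lambda\beta+\eta}\geq(n')^{\beta+\theta}$ edges. Removing $v$ from these edges leaves an $(s-1)$-partite $(s-1)$-graph on at most $n'$ vertices. Apply the inductive hypothesis with $\theta$ in place of $\eta$, and add a constant slot for $v$ to every edge.

Otherwise $\partial G$ has a subgraph of minimum degree greater than $n^{\lambda+\theta}$. In particular $\lambda<1$. A constant fraction of its edges run between the same two parts. Put $\mu=\lambda+\theta/2$. By Fact \ref{reg}, $\partial G$ has a subgraph $F$ between these two parts with $n_1$ vertices and all degrees in $[d,Dd]$, where $d=\Omega(n_1^\mu)$ and $n_1\to\infty$ with $n$. For each edge of $F$, fix one edge of $G$ containing it.

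\emph{The tree.} Let $c=1/(1-\lambda)$, and choose $L\geq2$ with $(1-\mu)(cL+2)<L$. Form a tree $Y$ from a path $u_1\cdots u_L$ by attaching $\lceil i(c-1)\rceil-\lceil(i-1)(c-1)\rceil$ leaves to $u_i$, and one further leaf to each of $u_1$ and $u_L$. Then $e(Y)\leq cL+2$. For a subpath $P$, let $Y_P$ be the tree formed by the edges meeting $P$. If $Y_P$ has $b$ leaves and $e_P$ edges, then $b>(c-1)|P|+1$, so
\begin{equation}\label{balanced}
e_P=|P|+b-1>c|P|.
\end{equation}
The slots of $Y$ are its vertices, together with $s-2$ extra slots for each edge, one for each remaining part of $G$. An embedding of $Y$ or $Y_P$ in $F$ extends to the slots, using the edges of $G$ fixed above.

\emph{Rich embeddings.} Fix $M\gg N$. Call an embedding $\phi$ of $Y_P$ \emph{rich} if there are a set $Z$ of slots and $M$ embeddings of $Y_P$, its \emph{witnesses}, with the following properties. The set $Z$ contains the leaves of $Y_P$ and is disjoint from $P$. The witnesses agree with $\phi$ on $Z$, have pairwise disjoint images outside $Z$, and all identify the same pairs of slots.

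Among sufficiently many embeddings of $Y$ which agree on the leaves, Fact \ref{delta} provides a $\Delta$-system of $M$ members which identify the same pairs of slots. Some $u_i$ lies outside its set $Z$. If $P$ is a maximal subpath outside $Z$, then all its members have rich restrictions to $Y_P$. Hence only $O(n_1^{e(Y)+1-L})$ embeddings of $Y$ have no rich restriction. There are at least $n_1(d/2)^{e(Y)}$ embeddings in all, which by the choice of $L$ is of larger order.

An embedding of $Y_P$ has at most $(Dd)^{e(Y)-e_P}$ extensions to $Y$. So for some $P$ there are $\Omega(n_1d^{e_P})$ rich embeddings of $Y_P$. We may assume that they have the same $Z$, and that their witnesses identify the same pairs of slots. As $P$ has at most $n_1(Dd)^{|P|-1}$ embeddings, one embedding of $P$ has $\Omega(d^b)$ such rich extensions. Each leaf ranges over a set of size at most $Dd$. By Fact \ref{box} there are arbitrarily large sets $R_1,\ldots,R_b$ such that every choice of leaves in $R_1\times\cdots\times R_b$ gives one of these extensions.

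\emph{The array.} Since the embedding of $P$ is fixed, the value of each slot in $Z$ depends on at most one leaf. Shrink each $R_i$ to size $N$ so that each of these functions is constant or injective, and declare the slots in $Z$ constant or shared accordingly. For each of the $N^b$ choices of leaves, greedily select $N^2$ witnesses and index them by $(\alpha_0,j)$. Since $M\gg N$, we can do this so that all the selected images outside $Z$ are disjoint and avoid the values of slots in $Z$. Merge the slots outside $Z$ which the witnesses identify, and declare the resulting slots private.

This gives an $N$-array of a pattern $T$ from a finite list independent of $N$, with $a\leq|P|+(s-2)e_P$. By (\ref{balanced}),
\[
\rho(T)\geq1+\frac{e_P-|P|}{|P|+(s-2)e_P}=\frac{s-1}{|P|/e_P+s-2}>\frac{s-1}{s-1-\lambda}=K.\qedhere
\]
\end{proof}

\subsection{Homogeneous arrays}

Fix an $s$-pattern $T$. From here on we regard an edge $e$ as the ordered set of its non-constant slots; the constant entries of a tuple are always filled in from the array. For $S\subsetneq e$, let $k(S)$ be the first slot of $e$ outside $S$.

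A \emph{colour} is a function $\sigma:E\to\{0,1\}$. A \emph{configuration} on $e$ is a partition of $e$ into \emph{groups}, with a colour and a site for each group, such that the sites of any two groups differ in every coordinate. Suppose we have chosen a function $X:V_1\times\cdots\times V_s\to\{0,1\}$ and candidates $j(\alpha,\sigma)$, and write $v_k^\sigma(\alpha)=v_k(\alpha,j(\alpha,\sigma))$. A configuration then determines a tuple: if $k$ lies in a group with colour $\sigma$ and site $\alpha$, its entry is $v^\sigma_k(\alpha)$. The \emph{value} of the configuration is the value of $X$ on this tuple.

\begin{lemma}\label{homog}
For every $N'\geq s+2$ there is $N$ such that the following holds. Suppose a free $s$-graph contains an $N$-array of $T$, and $\calF$ is the family of truth functions which order-shatters it. Then there are $X\in\calF$, a grid of sites with $N'$ values in each coordinate, candidates $j(\alpha,\sigma)$ for these sites, a linear order on $E$, and a coordinate $p_k$ and sign $\tau_k$ for each non-constant slot $k$, with these properties.
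\begin{enumerate}[(a)]
\item The value of a configuration on $e$ depends only on its groups, their colours, and the relative order of their sites in each coordinate.
\item The configuration on $e$ with a single group of colour $\sigma$ has value $\sigma(e)$.
\item Call a group $S\neq e$ at site $\alpha$ \emph{ready} if the site $\alpha'$ of the group containing $k=k(S)$ satisfies $\tau_k\alpha'_{p_k}<\tau_k\alpha_{p_k}$. If $\sigma$ and $\sigma'$ agree on all edges before $e$, then recolouring a ready group from $\sigma$ to $\sigma'$ does not change the value.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $N\gg N_1\gg N'$ and use only the sites in $[N_1]^{b+1}$. Call the tuples $v_e(\alpha,j)$ \emph{bits}. We take $X=X_\xi$ for a suitable $\xi$; unspecified values of $\xi$ are $0$.

\emph{Step 1.} Apply Fact \ref{ramsey} with $t=1$ and one factor for each site. This shrinks the sets of candidates so that:
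\begin{itemize}
\item for $\alpha\neq\alpha'$, the comparison of $v_k(\alpha,j)$ with $v_k(\alpha',j')$, and of $v_e(\alpha,j)$ with $v_{e'}(\alpha',j')$, does not depend on $j,j'$;
\item at each site, the order which the bits $v_e(\alpha,j)$ induce on $E$ does not depend on $j$.
\end{itemize}
List the remaining bits in increasing order, and call a maximal run belonging to one site a \emph{phase}. For fixed $\alpha$ and $e$, all bits $v_e(\alpha,j)$ lie in one phase. So the number of phases is bounded in terms of $N_1$ and $T$.

\emph{Step 2.} We define $\xi$ one phase at a time. At each site we maintain large disjoint \emph{classes} of candidates, one for each $0$--$1$ assignment to the edges already treated at that site. The bits of a candidate agree with the assignment of its class. Initially each site has one class.

Consider a phase at the site $\alpha$. Shrink each class at $\alpha$ to a size which is large compared with what later phases require, but small compared with the classes at other sites. Let $j$ be a remaining candidate at $\alpha$, and $e$ an edge of this phase. A \emph{test} for $(j,e)$ consists of a nonempty $S\subsetneq e$, a partition of $e\setminus S$ into groups, and a class for each of these groups, at distinct sites other than $\alpha$. Choosing one candidate from each of these classes, and using $(\alpha,j)$ on $S$, gives a tuple $w$. The \emph{outcome} is $X_\xi(w)$ if $w<v_e(\alpha,j)$, and is blank otherwise.

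By Fact \ref{ramsey} we may shrink the classes at the other sites so that no outcome depends on the candidates chosen from them. We do this simultaneously for all $(j,e)$, all tests, and all ways of defining $\xi$ on the remaining bits of this phase. The list of outcomes of the tests for $(j,e)$ is its \emph{signature}. The number $Q$ of possible signatures is bounded in terms of $N_1$ and $T$. By order shattering, the signature is determined by the values of $\xi$ strictly before $v_e(\alpha,j)$.

Now go through the bits of the phase in order. On reaching $v_e(\alpha,j)$, we know the \emph{history} of $j$: its class, its signatures and bits for the earlier edges of this phase, and its signature for $e$. Among the candidates with the same history for $e$, assign the values $0$ and $1$ alternately.

Afterwards, treat the edges of the phase in order. For each edge, retain in every class the candidates with the most common signature, and divide them according to their bit. A class of size $x$ yields two classes of size at least $\lfloor x/2Q\rfloor$. As the number of phases is bounded, all classes remain nonempty if $N$ is large enough.

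At the end, choose $j(\alpha,\sigma)$ in the class at $\alpha$ indexed by $\sigma$. Then (b) holds. If $\sigma,\sigma'$ agree before $e$ in the order on $E$ at $\alpha$, then $j(\alpha,\sigma)$ and $j(\alpha,\sigma')$ have the same signature for $e$. So recolouring a group at $\alpha$ from $\sigma$ to $\sigma'$ preserves the value whenever the tuple of the configuration precedes $v_e^\sigma(\alpha)$.

\emph{Step 3.} Apply Fact \ref{ramsey} to the coordinates of the sites, with $t=s+2$. Colour a subgrid by the values of its configurations, the comparisons between its vertices $v_k^\sigma(\alpha)$, and the orders on $E$ at its sites. Take a homogeneous grid and discard the top $t$ values in each coordinate. Then (a) holds, and all sites give the same order on $E$.

Moreover, let $k$ be non-constant and let $\alpha,\alpha'$ differ in every coordinate. Whether $v_k^{\sigma'}(\alpha')<v_k^\sigma(\alpha)$ now depends only on the sign vector of $\alpha-\alpha'$; the colours are irrelevant by Step 1. Let $U\subseteq\{\pm1\}^{b+1}$ be the set of sign vectors for which this inequality holds. It contains exactly one of each pair $\pm u$. By transitivity, if $u,u'\in U$, then so is every vector which agrees with them wherever they agree. Hence $U$ is a subcube containing half of all the vectors, that is, $U=\{u:u_{p_k}=\tau_k\}$ for some $p_k,\tau_k$ (compare \cite{FG}).

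Finally, suppose $S$ is a ready group of colour $\sigma$ at $\alpha$. The tuple of the configuration first differs from $v_e^\sigma(\alpha)$ in the slot $k(S)$, and is smaller there. So (c) follows from Step 2.
\end{proof}

Fix data as in Lemma \ref{homog}. By (a), we may assign values to configurations whose sites are arbitrary points of $\mathbb{Q}^{b+1}$, and (a)--(c) continue to hold.

\begin{definition}
An edge $e$ \emph{splits} for $\sigma$ if there are a partition $e=C_0\cup C_1$ into nonempty sets and a partition $\{0,\ldots,b\}=I_0\cup I_1$ into possibly empty sets, with the following property. In any configuration on $e$, a group $S$ of colour $\sigma$ at a site $\alpha$ can be replaced by groups $S\cap C_0$ and $S\cap C_1$ of colour $\sigma$ without changing the value. Here $S\cap C_x$ may be put at any site agreeing with $\alpha$ on $I_x$, provided that the result is a configuration. Empty groups are omitted.
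\end{definition}

\begin{lemma}\label{nosplit}
There is a colour for which no edge splits.
\end{lemma}
\begin{proof}
Suppose not. We claim that some edge $e$ splits for two colours which agree before $e$ and differ at $e$. Otherwise, downward induction on $i$ shows that every assignment to the first $i$ edges extends to a colour for which one of these $i$ edges splits. Indeed, apply the statement for $i+1$ to both extensions of the assignment; the $(i+1)$st edge cannot split for both resulting colours. For $i=0$ the statement is absurd.

Name the two colours $0$ and $1$ after their values at $e$. Let $C_x,I_x$ describe the splitting for colour $0$, and let $D_y,J_y$ describe the splitting for colour $1$. Put $Q_{xy}=C_x\cap D_y$; empty sets $Q_{xy}$ are ignored below. Let $f$ be the first slot of $e$ and $p=p_f$. Choose the indices so that $p\in I_1\cap J_1$. Call a group \emph{mobile} if it has colour $0$ and lies in $C_0$, or has colour $1$ and lies in $D_0$. The $p$th coordinate of a mobile group can be changed without affecting the value.

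We first choose sites in the coordinates $i\neq p$. Let $f\in Q_{uw}$, $k=k(C_u)$ and $l=k(D_w)$. By symmetry assume that $k$ does not come after $l$, so that $k(Q_{uw})=k$. Choose signs $\zeta_i,\zeta_i'$ with $\zeta_{p_k}=\tau_k$ and $\zeta'_{p_l}=\tau_l$, and set
\[
z^{xy}_i=2\zeta_i\mathbf{1}_{x=u}+\zeta'_i\mathbf{1}_{y=w},\qquad
c^x_i=z^{xy}_i\ \ (i\in J_y),\qquad d^y_i=z^{xy}_i\ \ (i\in I_x).
\]
We use three partitions of $e$: the sets $C_x$ at the sites $c^x$, the sets $D_y$ at $d^y$, and the sets $Q_{xy}$ at $z^{xy}$. The $p$th coordinates will vary. In each of the three,
\begin{equation}\label{ready}
\text{every group $S$ with $p_{k(S)}\neq p$ is ready.}
\end{equation}
Indeed, such a group contains $f$, so it is $C_u$, $D_w$ or $Q_{uw}$, and the choice of signs gives the required inequality. For any other group, readiness depends only on the order of two $p$th coordinates.

Call a configuration \emph{terminal} if it uses the third partition, $Q_{01}$ has colour $0$, and $Q_{10}$ has colour $1$. The colours of $Q_{00}$ and $Q_{11}$ may be $0$ or $1$. In a terminal configuration every group except $Q_{11}$ is mobile, so the $p$th coordinates can be put in any order. By (\ref{ready}), each of $Q_{00}$ and $Q_{11}$ can therefore be made ready and recoloured. Thus all terminal configurations have the same value.

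We show that this value is $0$. Start with the single group $e$ of colour $0$, which has value $0$, and perform the following steps. None of them changes the value.
\begin{enumerate}
\item Split $e$ into $C_0$ at $c^0$ and $C_1$ at $c^1$. This is possible for a suitable initial site.
\item Move the mobile group $C_0$ in coordinate $p$, if necessary, so that $C_1$ is ready. Recolour $C_1$ with $1$. Move $C_0$ again so that it is ready itself, and recolour it with $1$.
\item Using the splitting for colour $1$, replace $C_0$ and $C_1$ by the groups $Q_{xy}$ at $z^{xy}$. Here $Q_{01}$ and $Q_{11}$ keep the $p$th coordinates of $C_0$ and $C_1$, while $Q_{00}$ and $Q_{10}$ are mobile.
\item Recolour $Q_{01}$ with $0$. To justify this, let $k'=k(Q_{01})$. If $p_{k'}\neq p$, use (\ref{ready}). If $p_{k'}=p$ and $k'$ lies in a mobile group, first move that group. Otherwise $k'\in Q_{11}$, so $k'=k(C_0)$, and $Q_{01}$ is ready because $C_0$ was ready at the end of step 2.
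\end{enumerate}
The result is terminal. Statement (\ref{ready}) and the definition of a terminal configuration are symmetric in the two colours. So the same steps, starting from colour $1$, show that the terminal value is $1$. This is a contradiction.
\end{proof}

\subsection{Recognising edges}

Fix a colour $\sigma$ as in Lemma \ref{nosplit}, and integers $q,t\geq1$. A \emph{main site} has
\[
\alpha_0\in\{l+h/(t+1):l\in[q],\ h\in[t]\},\qquad \alpha_i\in\{l+1/2:l\in[q]\}\quad(i\in[b]).
\]
Two main sites are \emph{distant} if their integer parts differ in every coordinate. The \emph{outer} values are $-1,\ldots,-s$ and $q+2,\ldots,q+s+1$. A \emph{reference site} has all its coordinates outer, except possibly one coordinate which lies in $[q+1]$. Taking $N'$ large, we rename the coordinates of our grid by rationals, preserving their order, so that it contains all these sites.

Let $A$ consist of all $v_k^{\sigma'}(\alpha)$ with $\alpha$ a reference site and $\sigma'$ any colour, together with all values of non-private slots at main sites. Then $|A|\leq C_Tq$, where $C_T$ depends only on $T$. The \emph{trace} of a tuple $y=(y_k)_{k\in e}$ is the list of values of $X$ on all tuples obtained by replacing any subset of its entries by elements of $A$ from the same parts.

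\begin{lemma}\label{trace}
Let $y_k=v_k^\sigma(\alpha^k)$ for $k\in e$, where the $\alpha^k$ are main sites, any two of which are equal or distant. If $y$ has the same trace as $v^\sigma_e(\alpha)$ for some main site $\alpha$, then all the $\alpha^k$ are equal.
\end{lemma}
\begin{proof}
Suppose not. Partition $e$ into $B_1,\ldots,B_g$, with $g\geq2$, according to the site $\alpha^k$, and let $\omega^h$ be the site of $B_h$. Let $I^h$ be the set of coordinates in which $\omega^h$ and $\alpha$ have the same integer part. The sets $I^h$ are disjoint.

First, \emph{in any configuration, a group $S\subseteq B_h$ of colour $\sigma$ can be moved in a coordinate $i\notin I^h$ without changing the value.} Otherwise the value changes in some configuration when $S$ passes a single group $S'$ in coordinate $i$. By Lemma \ref{homog}(a), we may give $S'$ an integer $i$th coordinate between $\omega^h_i$ and $\alpha_i$, and make all the other coordinates of groups other than $S$ outer. Placing $S$ at $\omega^h$ and at $\alpha$ then gives the two different values. But these values are corresponding entries of the two traces.

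Next, consider any configuration with a group $S$ of colour $\sigma$. By Lemma \ref{homog}(a) we may assume that $S$ is at $\alpha$ and that the other groups have only outer coordinates. As the traces are equal, the value is unchanged if we replace $S$ by its \emph{pieces} $S\cap B_h$, placed at $\omega^h$. In every coordinate, each piece has the same position as $S$ relative to the other original groups. By the previous paragraph, the piece $S\cap B_h$ can be moved freely outside $I^h$. Since the $I^h$ are disjoint, we conclude that \emph{in any configuration, a group $S$ of colour $\sigma$ can be replaced by its pieces, with $S\cap B_h$ at any site agreeing with the site of $S$ on $I^h$.}

Put $C_0=B_1$ and $I_0=I^1$, and let $C_1,I_1$ be their complements. Compare a configuration containing $S$ with one in which $S$ has been replaced by $S\cap C_0$ and $S\cap C_1$, as in the definition of splitting. Breaking $S$ into pieces in the first, and $S\cap C_1$ into pieces in the second, we can reach the same configuration. So the two have the same value. Hence $e$ splits for $\sigma$, a contradiction.
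\end{proof}

\section{Proofs of Main Theorems}\label{proofs}

We first turn an array into a lower bound on the speed.

\begin{proposition}\label{count}
Let $T$ be a pattern and $K<\rho(T)$. There is $m_0=m_0(T,K)$ such that for each $m\geq m_0$ there is $N$ with the following property. If some free hypergraph contains an $N$-array of $T$, then $|\calH_m|>m^{Km}$.
\end{proposition}
\begin{proof}
Choose $t$ with $(a+b-1)t>K(C_T+at)$, and put $q=\lfloor m/(C_T+at)\rfloor$. Take $N\geq m$ large enough for the construction in Section \ref{tech}. The function $X$ is the truth function of an atomic formula in some $\calM\in\calH$ with at least $m$ elements.

Fix a private slot $k_0$. For each $h\in[t]$, choose permutations $\pi_{h,1},\ldots,\pi_{h,b}$ of $[q]$. Also choose a permutation $\psi_{h,k}$ of $[q]$ for each private slot $k$, with $\psi_{h,k_0}$ the identity. There are $(q!)^{(a+b-1)t}$ choices in all. Put
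\[
\alpha^{h,l}=\Big(l+\frac{h}{t+1},\ \pi_{h,1}(l)+\frac12,\ \ldots,\ \pi_{h,b}(l)+\frac12\Big).
\]
These main sites are distinct, and for fixed $h$ they are pairwise distant. Label $A$ in a fixed way, and for each private $k$ give the vertex $v_k^\sigma(\alpha^{h,l})$ the label $(h,k,\psi_{h,k}(l))$. These vertices are distinct and lie outside $A$. We have labelled $|A|+atq\leq m$ elements of $\calM$. Add further elements to reach $m$, and identify the set of labels with $[m]$ in a fixed way. The induced substructure is a member of $\calH_m$.

We claim that this member determines all the permutations. Fix $h$ and an edge $e$. Choose a label of the form $(h,k,\cdot)$ for each private $k\in e$, and one of the $q$ values at main sites for each shared $k\in e$. This specifies a tuple $y$ with $y_k=v_k^\sigma(\alpha^{h,l_k})$, for unique indices $l_k\in[q]$. The trace of $y$ can be read from the labelled structure. The set of traces of the tuples $v_e^\sigma(\alpha)$, with $\alpha$ a main site, does not depend on the permutations. By Lemma \ref{trace}, the trace of $y$ belongs to this set exactly when all the $l_k$ are equal.

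Thus, for each edge, we can tell which labels and shared values belong to the same $l$. Starting from $k_0$ and using the connectivity of the private slots, we recover every $\psi_{h,k}$. An edge containing an $i$-shared slot also contains a private slot, so we then recover every $\pi_{h,i}$. This proves the claim, and hence
\[
\log|\calH_m|\geq(a+b-1)t\log q!=\Big(\frac{(a+b-1)t}{C_T+at}-o(1)\Big)m\log m.
\]
The right side exceeds $Km\log m$ once $m$ is large in terms of $T$ and $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\calT$ be the union over $s\leq r$ of the finite sets given by Lemma \ref{array} for $s$, $K$ and $\eta/2$. We take $m_0$ large in terms of $\calT$, $r$ and $K$, and fix $m\geq m_0$.

(a) Suppose $|\calH_n|>2^{n^{\beta_r(K)+\eta}}$ for arbitrarily large $n$. For such $n$, Lemma \ref{free} gives a free $s$-partite $s$-graph, with $s\leq r$, having at least $n^{\beta_s(K)+\eta/2}$ edges. By Lemma \ref{array}, these hypergraphs contain arbitrarily large arrays of members of $\calT$. Proposition \ref{count} gives $|\calH_m|>m^{Km}$.

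(b) Suppose $|\calH_n|>2^{n^{r-1/K+\eta}}$ for arbitrarily large $n$. Lemma \ref{free} gives a free $s$-graph $G$ with at least $n^{r-1/K+\eta/2}$ edges. This exceeds $n^{r-1}$, so $s=r$. Fixing suitable vertices in the last $r-2$ parts leaves a bipartite graph with at least $n^{2-1/K+\eta/2}$ edges. By Lemma \ref{array}, it contains an $m$-array of a $2$-pattern $T\in\calT$. The definition of a pattern implies that $T$ has at least $a+b-1>Ka$ edges.

Take $\lfloor(m-r-|V(T)|)/a\rfloor$ candidates at one site, where $V(T)$ is the set of slots. Their vertices, together with the $r-2$ fixed ones, form a set of size at most $m$. As $m\geq m_0$, this set spans more than $Km$ edges of $G$. The corresponding atomic statements are shattered by $\calH_n$. Passing to substructures of size $m$ shows that $\VC(\calH_m)>Km$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{easy}]
Let $G$ be the free $s$-graph given by Lemma \ref{free}. If $s<r$, then $|G|\leq n^{r-1}$. If $s=r$, then $G$ contains no product of $r$ sets of size $d$, since such a product would give $2^{d^r}$ different members of $\calH$ on the same $rd$ elements. By Fact \ref{box}, in either case $|G|=O(n^{r-d^{1-r}})$, and the bound follows from Lemma \ref{free}.
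\end{proof}

We finish by checking that the exponent in Theorem \ref{main}(b) cannot be lowered.

\begin{example}\label{ex}
Fix $r\geq2$, $K\geq1$ and $m\geq r$. Let $\calH$ consist of the $r$-uniform hypergraphs in which every set of at most $m$ vertices spans at most $Km$ edges. A shattered set of statements involves each $r$-set at most once, and some member of $\calH_m$ satisfies all of them. So $\VC(\calH_m)\leq Km$.

In the random $r$-uniform hypergraph on $[n]$ with edge probability $n^{-1/K}$, the expected number of $m$-sets spanning more than $Km$ edges is $O(n^{m-(\lfloor Km\rfloor+1)/K})=o(1)$. Hence $\calH_n$ has a member with $\Omega(n^{r-1/K})$ edges. Every subset of these edges gives another member, so $|\calH_n|\geq2^{\Omega(n^{r-1/K})}$.
\end{example}

\end{document}
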